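\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Semi-Dirichlet forms are Dirichlet forms after a change of reference measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} We prove that the semigroup of any semi-Dirichlet form on $L^2(E;m)$ is the semigroup of a (non-symmetric) Dirichlet form on $L^2(E;\rho m)$ for some strictly positive density $\rho$. Thus the two classes of forms give exactly the same Markov processes. No killing, time change or localization is needed, and the sector constant grows at most by a universal factor. In the quasi-regular case the two forms have the same nests and the same local domain, and the condition of local control used in the stochastic calculus of semi-Dirichlet forms always holds. We also extend the result to positive semigroups on $L^p$, and show by an example that the domain of a semi-Dirichlet form need not be the domain of any Dirichlet form.

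\vskip 0.3cm
\noindent\textbf{Key words and phrases.} Semi-Dirichlet form, Dirichlet form, sector condition, excessive measure, local control, Fukushima's decomposition.

\vskip 0.3cm
\noindent\textbf{2020 Mathematics Subject Classification.} Primary 31C25; Secondary 60J46, 47D07.

\section{Introduction}

The stochastic calculus of a quasi-regular Dirichlet form $(\E,D(\E))$ on $L^2(E;m)$ starts from Fukushima's decomposition
\begin{equation}\label{Fuk}
\tilde u(X_t)-\tilde u(X_0)=M^{[u]}_t+N^{[u]}_t,\qquad u\in D(\E).
\end{equation}
Here $\tilde u$ is a quasi-continuous version of $u$, $M^{[u]}$ is a martingale additive functional of finite energy and $N^{[u]}$ is a continuous additive functional of zero energy (cf. \cite[Theorem 5.2.2]{FOT} and \cite[Theorem VI.2.5]{MR}). The theory rests on two properties of the reference measure:
\begin{itemize}
\item[(a)] the generator satisfies the sector condition on $L^2(E;m)$;
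\item[(b)] $m$ is excessive, that is, the dual semigroup is sub-Markovian.
\end{itemize}

Ma, Overbeck and R\"ockner \cite{MOR} introduced semi-Dirichlet forms in order to dispense with (b), which often fails for diffusions with singular drift and for non-symmetric jump processes (cf. \cite{FU}). Much of the theory has since been rebuilt in this setting, including the Revuz correspondence \cite{Fi}, representations of the form \cite{SZ} and the Feynman-Kac formula \cite{LY}. The stochastic calculus was obtained under extra hypotheses. L.~Ma, Z.-M.~Ma and Sun \cite{MMS} treated local forms which are locally comparable with Dirichlet forms; this is the condition of local control. Oshima \cite{O} assumed a contraction property $(\E.5)$. Ma, Sun and Wang \cite{MSW} assumed a local estimate for products. Chen, Ma and Sun \cite{CMS} used local control to define Nakao's integral and to prove It\^o's formula.

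It is easy to restore (b), at least for the $1$-subprocess: replace $m$ by $\hat h m$, where $\hat h=\hat G_1\phi$ is a co-potential. This is the semi-$h$ transform discussed in \cite[Section 1]{MSW} (cf. also \cite{Fi,HMS,O}). However, it can destroy (a). It does so even for Brownian motion on an interval (see Example \ref{ex1}). This leads to the following question. Does a process associated with a semi-Dirichlet form always possess a reference measure for which (a) and (b) hold together?

In this paper we show that the answer is yes, with no assumption on the form (Theorem \ref{main}). Hence every Markov process associated with a semi-Dirichlet form is also associated with a Dirichlet form, and every theorem about the latter processes applies to it. In the quasi-regular case we show further that the two forms are locally equivalent (Theorem \ref{local}). In particular, the condition of local control is automatic. To our knowledge, neither statement was known even for diffusions.

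The idea is to find an excessive measure $\rho m$ such that the semigroup is also contractive on $L^2(E;\rho^{\gamma}m)$ for some $\gamma>1$. Then $\rho m$ lies strictly between $m$ and $\rho^\gamma m$, and the sector condition passes from $m$ to $\rho m$ by Stein's interpolation argument \cite{St56,St70}. Both requirements on $\rho$ are convex in $\log\rho$. We solve them by a minimax argument of Ky Fan's type \cite{Fan}, in the spirit of the changes of density of Maurey \cite{Mau} and Weis \cite{We}. The new ingredient is the pointwise inequality of Lemma \ref{point}, which shows that the two requirements are compatible.

We proceed as follows. The main theorem is stated and discussed in Subsection \ref{s21} and proved in Subsection \ref{s22}. Section \ref{s3} extends it to positive semigroups on $L^p$. In Section \ref{s4} we compare the two forms locally and return to Fukushima's decomposition. Section \ref{s5} contains three examples.

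\section{Change of the reference measure}\label{s2}

\subsection{Statement of the theorem and discussions}\label{s21}

Throughout, $E$ is a metrizable Lusin space and $m$ is a $\sigma$-finite Borel measure on $E$. We follow the terminology of \cite{MR,MOR}. Write $(\cdot,\cdot)$ for the inner product of $L^2(E;m)$ and $\E_\lambda=\E+\lambda(\cdot,\cdot)$. A coercive closed form is a densely defined, nonnegative definite bilinear form with closed symmetric part which satisfies
\begin{equation}\label{sector}
|\E_\lambda(u,v)|\le K\,\E_\lambda(u,u)^{1/2}\E_\lambda(v,v)^{1/2},\qquad u,v\in D(\E),
\end{equation}
for $\lambda=1$ and some $K\ge1$. Its semigroup and resolvent are denoted by $(T_t)$ and $(G_\beta)$, and their adjoints in $L^2(E;m)$ by $(\hat T_t)$ and $(\hat G_\beta)$. It is a \emph{semi-Dirichlet form} if $(T_t)$ is sub-Markovian, and a \emph{Dirichlet form} if $(\hat T_t)$ is sub-Markovian as well. Quasi-regularity is not assumed until Section \ref{s4}.

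A \emph{weight} is a Borel function $W$ with $0<W<\infty$ $m$-a.e. Positive operators are extended to all nonnegative Borel functions by monotone convergence. This gives a meaning to the action of $T_t$ and $G_\beta$ on $L^p(E;Wm)$. Relations between functions hold $m$-a.e. unless otherwise stated.

\begin{thm}\label{main}
Let $(\E,D(\E))$ be a semi-Dirichlet form on $L^2(E;m)$ with semigroup $(T_t)$. Then there exist a weight $\rho$ and a Dirichlet form $(\E^\rho,D(\E^\rho))$ on $L^2(E;\rho m)$ whose semigroup is $(T_t)$. Moreover:

(i) If $\E$ satisfies (\ref{sector}) for some $\lambda\ge0$ and $K\ge1$, then $\E^\rho$ satisfies (\ref{sector}) on $L^2(E;\rho m)$ with the same $\lambda$ and with the constant $70K$.

(ii) If $u\in D(\E^\rho)$, then $\sqrt\rho\,u\in D(\E)$ and
$\E(\sqrt\rho\,u,\sqrt\rho\,u)\le104\,\E^\rho(u,u)$.
\end{thm}

The weight is supplied by the next result, in which the sector condition plays no role.

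\begin{thm}\label{weight}
Let $(T_t)$ be a strongly continuous sub-Markovian contraction semigroup on $L^2(E;m)$. Then there exists a weight $\rho$ such that each $T_t$ is a contraction both on $L^1(E;\rho m)$ and on $L^2(E;\rho^{52/51}m)$.
\end{thm}

\begin{rem}
By Jensen's inequality, contractivity on $L^1(E;\rho m)$ implies contractivity on $L^2(E;\rho m)$. The point of Theorem \ref{weight} is that the exponent exceeds $1$. We have not tried to optimize the numerical constants. The construction of $\rho$ is not explicit, and we do not claim that $\rho$ is bounded or continuous.
\end{rem}

\begin{rem}
For a lower bounded semi-Dirichlet form in the sense of \cite{FU,O}, with $\E_{\alpha_0}$ nonnegative definite, Theorem \ref{main} applies to $\E_{\alpha_0}$, that is, to the $\alpha_0$-subprocess. In this wider class the killing cannot be omitted. Indeed, a chain on $\{1,2\}$ which jumps from $1$ to the absorbing state $2$ has no $\sigma$-finite excessive measure charging the state $1$.
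\end{rem}

\subsection{Proof of the theorem}\label{s22}

We begin with an elementary inequality. Fix
$$\eps=\frac1{50},\qquad a=\frac12+\eps .$$

\begin{lem}\label{point}
Let $q,f,q',f'\ge0$, and suppose that $R:=q+af^2$ and $R':=q'+af'^2$ are positive. Put $H=\frac12R-2\eps f^2$ and $H'=\frac12R'-2\eps f'^2$. Then $R/4\le H\le q+f^2$ and
\begin{equation}\label{bell}
q'\Big(\frac R{R'}\Big)^{3/4}+ff'\Big(\frac R{R'}\Big)^{3a/4}\le(q+f^2-H)+\sqrt{HH'} .
\end{equation}
\end{lem}

\begin{proof}
Put
$$s=\frac f{\sqrt R},\quad s'=\frac{f'}{\sqrt{R'}},\quad y=\Big(\frac{R'}R\Big)^{1/4},\quad b=\sqrt{\tfrac12-2\eps s^2},\quad b'=\sqrt{\tfrac12-2\eps s'^2}.$$
Then $0\le s,s'\le\sqrt2$ and $b,b'\ge\frac12$. Since $H=Rb^2$ and $q+f^2-H=\frac12R+af^2$, the bounds on $H$ follow. The right side of (\ref{bell}) minus the left side equals $R\Delta$, where
$$\Delta=\tfrac12+as^2+y^2bb'-(1-as'^2)y-ss'y^{\frac12-3\eps}.$$
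We have $bb'=\frac12-\eps(s^2+s'^2)-\frac12(b-b')^2$. By the inequality of arithmetic and geometric means, $y^{\frac12-3\eps}\le\sqrt y+6\eps(1-\sqrt y)$. Hence
\begin{equation}\label{Delta}
\Delta\ge\tfrac12(1-y)^2+\tfrac12(s-s'\sqrt y)^2+\eps(1-y)B-\tfrac12y^2(b-b')^2,
\end{equation}
where
\begin{align*}
B&=s^2(1+y)+s'^2y-\frac{6ss'}{1+\sqrt y}\\
&=(s-s')(2s-s')+(y-1)\Big(s^2+s'^2+\frac{3ss'}{(1+\sqrt y)^2}\Big).
\end{align*}
Let $d=\max\{|1-y|,\,|s-s'\sqrt y|\}$. Since $|1-\sqrt y|\le|1-y|$, we obtain successively
$$|s-s'|\le\tfrac52d,\qquad |B|\le3|s-s'|+10d\le18d,\qquad y|s-s'|\le|s-s'|+\sqrt2\,d\le4d .$$
Also $|b-b'|=2\eps|s^2-s'^2|/(b+b')\le6\eps|s-s'|$. Therefore (\ref{Delta}) gives
$$\Delta\ge\big(\tfrac12-18\eps-288\eps^2\big)d^2\ge0. \qedhere$$
\end{proof}

In the next two statements, $\nu$ is a $\sigma$-finite measure equivalent to $m$, and $w$ is a weight with $w\le1$ and $\int w\,d\nu\le1$. For a weight $g$ we define
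$$\K(g)=\Big\{\psi:E\to\R\ \Big|\ e^\psi\ge g,\ \int e^{4\psi/3}w\,d\nu\le2\Big\}.$$

\begin{lem}\label{compact}
The set $\K(g)$ is convex and weakly compact in $L^2(E;\pi)$, where $d\pi=(1+\log^2g)^{-1}w\,d\nu$. Every convex subset of $\K(g)$ which is closed under a.e. convergence is weakly compact.
\end{lem}

\begin{proof}
For $\psi\in\K(g)$ we have $\psi^2\le\log^2g+e^{4\psi/3}$, so $\int\psi^2d\pi\le3$. The set $\K(g)$ is convex, and it is closed under a.e. convergence by Fatou's lemma. A convex set closed under a.e. convergence is norm closed, hence weakly closed.
\end{proof}

Let $\Pi$ be a sub-Markovian kernel on $E$ such that $\Pi1_N=0$ a.e. for every null set $N$. Its adjoint $\Pi^*$ is defined on nonnegative functions by $\int v\,\Pi u\,d\nu=\int u\,\Pi^*v\,d\nu$.

\begin{prop}\label{one}
Suppose that for some $0<\kappa\le1$,
\begin{equation}\label{hardy}
\int u\,\Pi u\,d\nu\le\int(1-\kappa w)u^2d\nu,\qquad 0\le u\in L^2(E;\nu).
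\end{equation}
Then there exists a weight $r$ such that $\int r^{4/3}w\,d\nu\le2$,
\begin{equation}\label{r1}
\Pi^*r+\frac\kappa8w\le r,
\end{equation}
and
\begin{equation}\label{r2}
\int u\,\Pi u\ r^{2a}d\nu\le\int u^2r^{2a}d\nu\qquad\text{for all }u\ge0 .
\end{equation}
\end{prop}

\begin{proof}
Let $\sigma(dx,dy)=\nu(dx)\Pi(x,dy)$, $q_0=\kappa w/8$ and $\K=\K(q_0^{3/4})$. For nonnegative $q,F\in L^1(E;\nu)$ and $\psi\in\K$, define
\begin{align*}
\Phi_{q,F}(\psi)={}&\iint\Big[q(y)e^{\psi(x)-\psi(y)}+\sqrt{F(x)F(y)}\,e^{a(\psi(x)-\psi(y))}\Big]\sigma(dx,dy)\\
&+\frac\kappa8\int qwe^{-\psi}d\nu-\int(q+F)\,d\nu .
\end{align*}
This functional is bounded below and may take the value $+\infty$. It is convex. By Fatou's lemma and Lemma \ref{compact}, its sublevel sets are weakly compact. By the Cauchy-Schwarz inequality,
\begin{equation}\label{super}
\sum_it_i\Phi_{q_i,F_i}\le\Phi_{\sum t_iq_i,\ \sum t_iF_i},\qquad t_i>0 .
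\end{equation}

\emph{Step 1. For each pair $(q,F)$ there is a $\psi\in\K$ with $\Phi_{q,F}(\psi)\le0$.}
This is trivial for $(q,F)=(0,0)$. Otherwise, by homogeneity we may assume that $\int(q+aF)w\,d\nu=1$. Put
$$R=q+q_0+aF,\qquad H=\tfrac12R-2\eps F,\qquad\psi=\tfrac34\log R,\qquad I=\int Rw\,d\nu .$$
Then $1\le I\le2$ and $\psi\in\K$. Apply Lemma \ref{point} to the values of $(q+q_0,\sqrt F)$ at $x$ and at $y$, and integrate against $\sigma$. Using $\Pi1\le1$ and (\ref{hardy}), we find that the double integral in $\Phi_{q,F}(\psi)$ is at most
\begin{align*}
\int(q+q_0+F-H)\,d\nu+\int\sqrt H\,\Pi\sqrt H\,d\nu
&\le\int(q+q_0+F)\,d\nu-\kappa\int Hw\,d\nu\\
&\le\int(q+F)\,d\nu+\frac\kappa8-\frac\kappa4I .
\end{align*}
By H\"older's inequality, $\int qwe^{-\psi}d\nu\le\int R^{1/4}w\,d\nu\le I^{1/4}$. Hence
$$\Phi_{q,F}(\psi)\le\frac\kappa8\big(1+I^{1/4}-2I\big)\le0 .$$

\emph{Step 2. One $\psi$ works for all pairs.}
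By compactness it suffices to treat finitely many functionals $\Phi_i=\Phi_{q_i,F_i}$, $1\le i\le n$. Let
$$Y=\{z\in\R^n\mid\text{there is a }\psi\in\K\text{ with }\Phi_i(\psi)\le z_i\text{ for all }i\}.$$
This set is nonempty by Step 1 and (\ref{super}), and closed by compactness. It is convex, bounded below in each coordinate, and stable under the addition of vectors with nonnegative coordinates. Suppose that $0\notin Y$. By separation there exist $t_i\ge0$ with $\inf_{z\in Y}\sum t_iz_i>0$. Since $Y$ is bounded below, we may increase the $t_i$ slightly and assume that they are all positive. By Step 1 and (\ref{super}), some $\psi\in\K$ satisfies $\sum t_i\Phi_i(\psi)\le0$. Then all $\Phi_i(\psi)$ are finite and $(\Phi_i(\psi))_i\in Y$, a contradiction. Thus $0\in Y$.

Finally, let $\psi\in\K$ satisfy $\Phi_{q,F}(\psi)\le0$ for all $(q,F)$, and put $r=e^\psi$. Taking $F=0$ and $q$ arbitrary, we get (\ref{r1}). Taking $q=0$ and $F=u^2r^{2a}$, we get (\ref{r2}).
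\end{proof}

Now let $(T_t)$ be as in Theorem \ref{weight}. Since $E$ is a Lusin space, $\beta G_\beta$ is represented by a sub-Markovian kernel. Set $\sigma_\beta(dx,dy)=m(dx)\,\beta G_\beta(x,dy)$. The resolvent equation gives
\begin{equation}\label{res}
G_\lambda=\frac1\beta\sum_{n=1}^\infty\Big(1-\frac\lambda\beta\Big)^{n-1}(\beta G_\beta)^n,\qquad0<\lambda<\beta .
\end{equation}
Note that $\hat G_\lambda v>0$ whenever $v>0$, because $G_\lambda$ is positive and injective. We consider two conditions on a weight $W$:
\begin{align*}
(A_\beta)\quad&\beta\hat G_\beta W\le W;\\
(B_\beta)\quad&\iint f(x)f(y)\Big(\frac{W(x)}{W(y)}\Big)^{1/2}\sigma_\beta(dx,dy)\le\int f^2dm\quad\text{for all }f\ge0 .
\end{align*}
The first says that $\beta G_\beta$ is a contraction on $L^1(E;Wm)$. With $f=u\sqrt W$, the second reads $\int u\,\beta G_\beta u\ W\,dm\le\int u^2W\,dm$.

\begin{lem}\label{AB}
(i) Each of the two conditions is preserved under weighted geometric means and under a.e. convergence to a weight. Moreover, $(A_\beta)$ implies $(B_\beta)$.

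(ii) If $0<\lambda<\beta$, then $(A_\beta)$ implies $(A_\lambda)$, and $(B_\beta)$ implies $(B_\lambda)$.

(iii) If $(A_\beta)$ holds for all $\beta$, then each $T_t$ is a contraction on $L^1(E;Wm)$. If $(B_\beta)$ holds for all $\beta$, then each $T_t$ is a contraction on $L^2(E;Wm)$.
\end{lem}

\begin{proof}
(i) The first assertion follows from H\"older's inequality and Fatou's lemma. For the second, bound the integrand in $(B_\beta)$ by $\frac12f(x)^2+\frac12f(y)^2W(x)/W(y)$.

(ii) By (\ref{res}), $\lambda G_\lambda$ is a convex combination of powers of $\Pi=\beta G_\beta$. This settles $(A_\lambda)$. Assume $(B_\beta)$, and let $\langle\cdot,\cdot\rangle$ be the inner product of the complex space $L^2(E;Wm)$. For $u,v\ge0$ we have $\langle\Pi u,v\rangle\le\langle u+v,u+v\rangle$, so $\Pi$ is bounded. For complex $u$ we have $|\langle\Pi u,u\rangle|\le\langle\Pi|u|,|u|\rangle\le\langle u,u\rangle$. Thus $\Pi$ has numerical radius at most $1$. By Berger's power inequality (see \cite{Pe}), the same is true of every $\Pi^n$. This gives $(B_\lambda)$.

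(iii) In either case $\exp\{-t\beta(I-\beta G_\beta)\}$ is a contraction on the space in question; in the second case this holds because $I-\beta G_\beta$ is bounded and accretive. As $\beta\to\infty$, these positive operators converge strongly to $T_t$ on $L^2(E;m)$. Fatou's lemma and monotone convergence complete the proof.
\end{proof}

Fix a weight $\phi_0\in L^1(E;m)\cap L^2(E;m)$. Then $\phi:=\hat G_1\phi_0$ is also an integrable weight. Put
$$\hat h=\sup_{\lambda>0}\hat G_\lambda\phi,\qquad E_c=\{\hat h=\infty\},\qquad E_d=E\setminus E_c .$$
This is the Hopf decomposition of $E$. By (\ref{res}), for every $\beta>0$,
\begin{equation}\label{hhat}
\hat h=\frac1\beta\sum_{n=1}^\infty(\beta\hat G_\beta)^n\phi,\qquad\beta\hat G_\beta\hat h+\hat G_\beta\phi=\hat h .
\end{equation}
The next lemma shows that no change of measure is needed on $E_c$.

\begin{lem}\label{hopf}
Let $\beta>0$ and $\Pi=\beta G_\beta$. Then $\Pi1_{E_d}=0$ on $E_c$, $\Pi1_{E_c}=0$ on $E_d$, and $\int\Pi v\,dm\le\int v\,dm$ for every $v\ge0$ vanishing on $E_d$.
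\end{lem}

\begin{proof}
Since $\beta\hat G_\beta\hat h\le\hat h$, we have $\hat G_\beta1_{E_c}=0$ on $E_d$. By duality this is the first assertion.

Let $B\subset E_c$ with $m(B)<\infty$. For $0<s\le1$ define $e_s=\sum_{n\ge0}(s1_{B^c}\Pi)^n1_B$. Then $0\le e_s\le1$ and $e_s=1_B+s1_{B^c}\Pi e_s$. Moreover, $e_s\in L^2(E;m)$ for $s<1$, and $e_s\uparrow e_1$ as $s\uparrow1$. We have $\Pi e_1\le e_1$, and (\ref{hhat}) yields
$$\beta\int(e_1-\Pi e_1)\hat h\,dm=\int\phi\sum_{n\ge1}\Pi^n(e_1-\Pi e_1)\,dm\le\int\phi\,dm<\infty .$$
Hence $\Pi e_1=e_1=1$ on $B$. Consequently $k_s:=1_B(1-s\Pi e_s)$ tends to $0$ in $L^1$ and in $L^2$ as $s\uparrow1$.

For $s<1$ put $g_s=1_{E_c}e_s$ and $Q_s(u,v)=(u-s\Pi u,v)$. By the first assertion,
$$g_s-s\Pi g_s=k_s-s1_{E_d}\Pi g_s .$$
Thus $Q_s(g_s,g_s)=\int k_s\,dm\to0$. The forms $Q_s$ are nonnegative definite and uniformly bounded. The Cauchy-Schwarz inequality for their symmetric parts gives
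\begin{equation}\label{null}
\lim_{s\uparrow1}\,[Q_s(g_s,v)+Q_s(v,g_s)]=0,\qquad v\in L^2(E;m).
\end{equation}

If $v\ge0$ vanishes on $E_c$, then $Q_s(v,g_s)=0$ and $Q_s(g_s,v)\le-s(\Pi1_B,v)$. So $\Pi1_B=0$ on $E_d$ by (\ref{null}). If $v\ge0$ vanishes outside $B$, then $Q_s(g_s,v)=(k_s,v)\to0$ and
$Q_s(v,g_s)\le\int v\,dm-s\int_B\Pi v\,dm$. So $\int_B\Pi v\,dm\le\int v\,dm$ by (\ref{null}). Letting $B\uparrow E_c$, we obtain the remaining two assertions.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{weight}.}
By Lemma \ref{AB}(iii), it suffices to find a weight $\rho$ such that
\begin{equation}\label{goal}
\rho\text{ satisfies }(A_\beta)\text{ and }\rho^{52/51}\text{ satisfies }(B_\beta)\text{ for all }\beta>0 .
\end{equation}
By Lemma \ref{hopf}, the resolvent is the direct sum of its restrictions to $E_c$ and $E_d$, and $\rho=1$ works on $E_c$. We may therefore assume that $E=E_d$, so that $\hat h$ is a weight.

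We first verify (\ref{hardy}) for $\nu=\hat h^{1/2}m$, $\Pi=\beta G_\beta$ and $\kappa=1/\beta$, where $\beta\ge2$. By the resolvent equation,
$$\beta\hat G_\beta\phi\ge(\hat G_1-\hat G_\beta)\phi_0\ge(\hat G_1-\hat G_2)\phi_0=\hat G_2\phi .$$
Together with (\ref{hhat}), this gives $\beta\hat G_\beta\hat h\le\hat h-\beta^{-1}\hat G_2\phi$. Let $0\le u\in L^2(E;\nu)$ and $f=u\hat h^{1/4}$. Then
\begin{align*}
\int u\,\Pi u\,d\nu&=\iint f(x)f(y)\Big(\frac{\hat h(x)}{\hat h(y)}\Big)^{1/4}\sigma_\beta(dx,dy)\\
&\le\iint\Big[\frac12f(x)f(y)+\frac14f(x)^2+\frac14f(y)^2\frac{\hat h(x)}{\hat h(y)}\Big]\sigma_\beta(dx,dy)\\
&\le\int\Big(1-\frac{\hat G_2\phi}{4\beta\hat h}\Big)u^2d\nu .
\end{align*}
Fix a weight $w\le1\wedge(\hat G_2\phi/(4\hat h))$ with $\int w\,d\nu\le1$. Then (\ref{hardy}) holds, and $w$ does not depend on $\beta$.

Let $r_\beta$ be the weight given by Proposition \ref{one}. Since $\Pi^*v=\hat h^{-1/2}\beta\hat G_\beta(\hat h^{1/2}v)$, iteration of (\ref{r1}) and (\ref{res}) show that
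$$r_\beta\ge\frac1{8\beta}\sum_{n\ge0}(\Pi^*)^nw\ge\frac18\hat h^{-1/2}\hat G_1(\hat h^{1/2}w)=:g .$$
Thus $g$ is a weight independent of $\beta$. By (\ref{r1}) and (\ref{r2}), the set
$$\K_\beta=\{\psi\in\K(g)\mid\hat h^{1/2}e^\psi\text{ satisfies }(A_\beta),\ \ \hat h^{1/2}e^{2a\psi}\text{ satisfies }(B_\beta)\}$$
contains $\log r_\beta$. By Lemmas \ref{compact} and \ref{AB}, these sets are weakly compact and decrease as $\beta$ increases. Choose $\psi\in\bigcap_\beta\K_\beta$ and put $\rho=\hat h^{1/2}e^\psi$.

Then, for every $\beta>0$, $\rho$ satisfies $(A_\beta)$ and
$$W:=\hat h^{1/2}e^{2a\psi}=\rho^{26/25}\hat h^{-1/50}$$
satisfies $(B_\beta)$. By (\ref{hhat}) and Lemma \ref{AB}(i), $\hat h$ satisfies $(B_\beta)$ too. Hence so does $W^{50/51}\hat h^{1/51}=\rho^{52/51}$. This proves (\ref{goal}).\hfill$\Box$

\medskip
Write $\Sigma_\delta=\{z\ne0\mid|\arg z|<\delta\}$. The following lemma is Stein's argument with a change of measure.

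\begin{lem}\label{stein}
Let $(S_t)$ be a strongly continuous positive semigroup on $L^2(E;m)$ which extends to a holomorphic contraction semigroup on $\Sigma_\delta$. Let $W$ be a weight such that each $S_t$, $t>0$, is a contraction on $L^2(E;Wm)$, and let $0<\theta<1$. Then $(S_t)$ is strongly continuous on $L^2(E;W^\theta m)$ and extends there to a holomorphic contraction semigroup on $\Sigma_{(1-\theta)\delta}$.
\end{lem}

\begin{proof}
Let $\mathcal D$ be the space of complex functions in $L^2(E;m)$ which vanish outside $\{1/N\le W\le N\}$ for some $N$. For $f,g\in\mathcal D$, $t>0$ and $|\gamma|<\delta$, the function
$$F(z)=\int g\,W^{z/2}S_{te^{i\gamma(1-z)}}(W^{-z/2}f)\,dm$$
is bounded and continuous on the strip $0\le\operatorname{Re}z\le1$ and holomorphic inside. By the two hypotheses, $|F|\le\|f\|_2\|g\|_2$ on the two boundary lines. By the three lines theorem the same bound holds at $z=\theta$.

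Thus, for $\zeta\in\Sigma_{(1-\theta)\delta}$, the operator $S_\zeta$ extends from $\mathcal D$ to a contraction on $L^2(E;W^\theta m)$. The matrix elements of these contractions between functions of the dense subspace $\mathcal D$ are holomorphic in $\zeta$, and converge to those of the identity as $\zeta\to0$. Hence the family is holomorphic and converges weakly to the identity. For contractions on a Hilbert space this convergence is strong. The semigroup law extends from real times by analytic continuation.
\end{proof}

We recall two standard facts (cf. \cite[Section I.2]{MR} and \cite[Chapters VI and IX]{Ka}).

First, (\ref{sector}) implies that $e^{-\lambda t}T_t$ extends to a holomorphic contraction semigroup on $\Sigma_\delta$ with $\delta=\arctan(1/K)$. Conversely, let $(T_t)$ be a strongly continuous contraction semigroup on a real $L^2$-space such that $e^{-\lambda t}T_t$ has such an extension to $\Sigma_{\delta'}$. Then $(T_t)$ is the semigroup of a coercive closed form which satisfies (\ref{sector}) with the constant $1+\cot\delta'$.

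Second, put $\E^{(\beta)}(u,v)=\beta(u-\beta G_\beta u,v)$. Then for $u\in L^2(E;m)$,
\begin{equation}\label{approx}
u\in D(\E)\iff\sup_\beta\E^{(\beta)}(u,u)<\infty,
\end{equation}
and $\E^{(\beta)}(u,v)\to\E(u,v)$ as $\beta\to\infty$ for $u,v\in D(\E)$.

\medskip
\noindent\textbf{Proof of Theorem \ref{main}.}
Take $\rho$ as in (\ref{goal}), and let $\lambda,K$ satisfy (\ref{sector}). Apply Lemma \ref{stein} with
$$S_t=e^{-\lambda t}T_t,\qquad W=\rho^{52/51},\qquad\theta=\frac{51}{52},\qquad\delta=\arctan\frac1K\ge\frac\pi{4K}.$$
It shows that $(T_t)$ is strongly continuous on $L^2(E;\rho m)$ and that $e^{-\lambda t}T_t$ extends there to a holomorphic contraction semigroup on $\Sigma_{\delta/52}$. By Lemma \ref{AB}, each $T_t$ is itself a contraction on $L^2(E;\rho m)$. Hence $(T_t)$ is the semigroup of a coercive closed form $\E^\rho$ on this space, which satisfies (\ref{sector}) with the constant
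$$1+\cot(\delta/52)\le1+208K/\pi\le70K .$$
The operators $T_t$ are sub-Markovian. Since they are contractions on $L^1(E;\rho m)$, their adjoints in $L^2(E;\rho m)$ are sub-Markovian as well. Therefore $\E^\rho$ is a Dirichlet form, and (i) holds.

To prove (ii), let $0\le u\in D(\E^\rho)$ and $f=\sqrt\rho\,u$. The function
$$J(s)=\beta\int f^2dm-\beta\iint f(x)f(y)\Big(\frac{\rho(x)}{\rho(y)}\Big)^{s/2}\sigma_\beta(dx,dy)$$
is concave, and $J(52/51)\ge0$ by (\ref{goal}). Hence
$$\E^{(\beta)}(f,f)=J(0)\le52J(1)=52\,(\E^\rho)^{(\beta)}(u,u).$$
By (\ref{approx}), $f\in D(\E)$ and $\E(f,f)\le52\,\E^\rho(u,u)$. For general $u$, apply this to $u^+$ and $u^-$, and use
$$\E(f,f)\le2\E(f^+,f^+)+2\E(f^-,f^-),\qquad\E^\rho(u^+,u^+)+\E^\rho(u^-,u^-)\le\E^\rho(u,u).$$
The proof is complete.\hfill$\Box$

\section{Remarks on positive semigroups on $L^p$}\label{s3}

Ma and R\"ockner \cite{MR95} showed that a positivity preserving coercive form becomes a semi-Dirichlet form under an $h$-transform. Han, Ma and Sun \cite{HMS} used an $h\hat h$-transform to obtain a pair of sub-Markovian semigroups in duality. Theorem \ref{main} shows that duality and the sector condition can be had together. Moreover, the exponent $2$ in the hypothesis is immaterial.

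\begin{thm}\label{Lp}
Let $1<p<\infty$, and let $(T_t)$ be a strongly continuous positive semigroup on $L^p(E;m)$. Suppose that $e^{-\lambda t}T_t$ extends to a holomorphic contraction semigroup on $\Sigma_\delta$ for some $\lambda\ge0$ and $\delta>0$. Let $\alpha>\lambda$, and let $h$ be a weight with $e^{-\alpha t}T_th\le h$ for all $t>0$. Then
$$S_tf:=h^{-1}e^{-\alpha t}T_t(hf)$$
is the semigroup of a Dirichlet form on $L^2(E;\mu)$ for some $\sigma$-finite measure $\mu$ equivalent to $m$.
\end{thm}

One can always take $h=\int_0^\infty e^{-\alpha t}T_t\phi\,dt$ with $0<\phi\in L^p(E;m)$. If $(T_t)$ is sub-Markovian, one can take $h=1$.

\begin{proof}
Replace $m$ by $h^pm$. Then $(S_t)$ is a sub-Markovian semigroup on $L^p(E;m)$, holomorphic and contractive on $\Sigma_\delta$, with $\|S_t\|\le e^{-(\alpha-\lambda)t}$.

If $p\le2$, put $k=1$ and $p_1=\infty$. If $p>2$, put $k=\int_0^\infty S_t^*\phi\,dt$ for some $0<\phi\in L^{p/(p-1)}(E;m)$, and $p_1=1$. In the latter case $k$ is a weight and $S_t^*k\le k$. Thus in both cases $kS_tk^{-1}$ is a contraction on $L^{p_1}(E;m)$. Define $\theta\in[0,1)$ by $\frac12=\frac{1-\theta}p+\frac\theta{p_1}$. For $|\gamma|<\delta$ consider the operators
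$$1_{B_N}k^zS_{te^{i\gamma(1-z)}}k^{-z}1_{B_N},\qquad B_N=\{1/N\le k\le N\}.$$
They are contractions on $L^p(E;m)$ when $\operatorname{Re}z=0$, and on $L^{p_1}(E;m)$ when $\operatorname{Re}z=1$. By Stein's interpolation theorem \cite{St56}, they are contractions on $L^2(E;m)$ when $z=\theta$. As in Lemma \ref{stein}, it follows that $(S_t)$ is strongly continuous on $L^2(E;k^{2\theta}m)$, and holomorphic and contractive on $\Sigma_{(1-\theta)\delta}$. So it is the semigroup of a semi-Dirichlet form on that space, and Theorem \ref{main} applies.
\end{proof}

\section{Local control and Fukushima's decomposition}\label{s4}

In this section $(\E,D(\E))$ is a quasi-regular semi-Dirichlet form, $\mathbf M$ is an $m$-tight special standard process properly associated with it (cf. \cite[Theorem 3.8]{MOR}), and $\E^\rho$ is given by Theorem \ref{main}.

We use the notation of \cite{MSW}. Thus $\Theta$ is the family of increasing sequences $\{V_n\}$ of quasi-open sets which cover $E$ quasi-everywhere (q.e.). The space $D(\E)_V$ consists of those $u\in D(\E)$ with $\tilde u=0$ q.e. outside $V$. A subscript $b$ indicates bounded functions. A function belongs to $D(\E)_{loc}$ if, for some $\{V_n\}\in\Theta$, it agrees on each $V_n$ with an element of $D(\E)$. We write
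$$\|u\|^2=\E(u,u)+\int u^2dm,\qquad\|u\|_\rho^2=\E^\rho(u,u)+\int u^2\rho\,dm .$$

\begin{thm}\label{local}
(i) The Dirichlet form $\E^\rho$ is quasi-regular and $\mathbf M$ is properly associated with it. The forms $\E$ and $\E^\rho$ have the same nests.

(ii) There exist $\{V_n\}\in\Theta$ and constants $C_n$ such that $1/n\le\rho\le n$ on $V_n$, $D(\E)_{V_n}=D(\E^\rho)_{V_n}$, and
$$C_n^{-1}\|u\|_\rho\le\|u\|\le C_n\|u\|_\rho,\qquad u\in D(\E)_{V_n}.$$
Multiplication by $\rho$ is an isomorphism of this space, and
\begin{equation}\label{formula}
\E(u,v)=\E^\rho(u,v/\rho),\qquad u,v\in D(\E)_{V_n}.
\end{equation}

(iii) $D(\E)_{loc}=D(\E^\rho)_{loc}$.
\end{thm}

We need the following lemma, which holds for any semi-Dirichlet form.

\begin{lem}\label{algebra}
For $0\le u\in D(\E)$ and $s\ge0$ we have $\|(u-s)^+\|\le K\|u\|$, where $K$ is the constant in (\ref{sector}) for $\lambda=1$. The space $D(\E)_b$ is an algebra.
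\end{lem}

\begin{proof}
Put $u_s=(u-s)^+$. By \cite[Theorem I.4.4]{MR}, $u_s\in D(\E)$ and $\E_1(u-u_s,u_s)\ge0$. Hence $\|u_s\|^2\le\E_1(u,u_s)\le K\|u\|\|u_s\|$. If $0\le u\le N$, then $u^2=2\int_0^Nu_s\,ds$ in $L^2(E;m)$. Closed balls of $D(\E)$ are convex and closed in $L^2(E;m)$, so $u^2\in D(\E)$. For signed $u$ apply this to $|u|$, and then polarize.
\end{proof}

We shall also use cut-off functions (see \cite[Lemma 3.8]{Ku} and \cite[Subsection 2.2]{MSW}). For each $\{U_n\}\in\Theta$ there exist $\{E_n\}\in\Theta$ and $\chi_n$ such that
\begin{equation}\label{cut}
E_n\subset U_n,\qquad\chi_n\in D(\E)_{U_n,b},\qquad\chi_n=1\text{ on }E_n .
\end{equation}

\noindent\textbf{Proof of Theorem \ref{local}.}
Fix a Borel function $0<\varphi\le1$ with $\int\varphi^2(\rho+\rho^{-1})\,dm<\infty$, and put $h=G_1\varphi$.

(i) The properties of being $m$-tight and $m$-special standard depend only on the null sets of $m$. The process $\mathbf M$ is associated with $\E^\rho$, because the two forms have the same semigroup. A Dirichlet form which admits such a process is quasi-regular, and the association is proper (\cite[Theorem IV.5.1]{MR}).

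For an open set $U$, the reduced function $h_U$ is the smallest $1$-excessive function dominating $h$ on $U$. Since $h_U\le h$ and $h$ lies in both $L^2$-spaces, $h_U$ is the same for the two forms. An increasing sequence of closed sets $F_n$ is a nest if and only if $h_{F_n^c}\downarrow0$ a.e. (\cite[Section 2]{MOR}). Thus the nests coincide, and so do all quasi-notions.

(ii) We divide the proof into four steps.

\emph{Step 1. The weight $\rho$ agrees locally with functions of $D(\E)_b$.}
Let $k=\hat G_1\varphi\in D(\E)$. Then $l:=k/\rho$ is the $1$-co-resolvent of $\E^\rho$ applied to $\varphi/\rho$, so $l\in D(\E^\rho)$.

The functions $\hat G_1f$ with $f/\varphi$ bounded are dense in $D(\E)$, and each is dominated in absolute value by a multiple of $k$. Hence the quasi-continuous version of every element of $D(\E)$ vanishes q.e. on $\{\tilde k=0\}$. Since $\tilde h(x)=E_x\int_0^\infty e^{-t}\varphi(X_t)\,dt>0$ q.e., we get $\tilde k>0$ q.e. In the same way $\tilde l>0$ q.e. Therefore $\tilde\rho=\tilde k/\tilde l$ is a quasi-continuous version of $\rho$, and the sets
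$$U_n=\{1/n<\tilde\rho<n,\ \tilde l>1/n\}$$
form an element of $\Theta$.

Since $\hat T_t\rho\le\rho$, the function $\rho\wedge nk$ is $1$-co-excessive. It is dominated by $nk\in D(\E)$, so it belongs to $D(\E)$ (\cite[Remark 3.4(ii)]{MR95}, applied to the dual form). Thus $g_n:=\rho\wedge nk\wedge n\in D(\E)_b$, and $g_n=\rho$ on $U_n$.

\emph{Step 2. $D(\E)_{U_n,b}\subset D(\E^\rho)$.}
For $u,v\in L^2(E;m)$ vanishing outside $U_n$ we have
\begin{equation}\label{beta}
(\E^\rho)^{(\beta)}(u,v)=\E^{(\beta)}(u,\rho v).
\end{equation}
If $u\in D(\E)_{U_n,b}$, then $\rho u=g_nu\in D(\E)$ by Lemma \ref{algebra}. By (\ref{beta}) and (\ref{approx}), $u\in D(\E^\rho)$ and
\begin{equation}\label{up}
\|u\|_\rho^2=\E_1(u,\rho u)\le K\|u\|\,\|\rho u\| .
\end{equation}

\emph{Step 3. The functions $\rho$ and $1/\rho$ are local multipliers for $\E^\rho$.}
Take $E_n$ and $\chi_n$ as in (\ref{cut}). By Step 2, $\rho_n:=g_n\chi_n$ belongs to $D(\E^\rho)_b$, and $\rho_n=\rho$ on $E_n$. Compose $\rho_n$ with a Lipschitz function which vanishes at $0$ and equals $1/t$ for $t\ge1/n$. This gives $\rho_n'\in D(\E^\rho)_b$ with $\rho'_n=1/\rho$ on $E_n$.

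The symmetric part $\eta$ of $\E^\rho$ is a quasi-regular symmetric Dirichlet form with the same nests. The results of \cite{FOT} apply to it by \cite[Chapter VI]{MR}. Let $\mu_{\langle g\rangle}$ denote its energy measures. By the Beurling-Deny formula,
\begin{equation}\label{prod}
\eta(gu,gu)\le2\|g\|_\infty^2\eta(u,u)+2\int\tilde u^2d\mu_{\langle g\rangle},\qquad g,u\in D(\E^\rho)_b .
\end{equation}
Choose $c_n>0$ such that $\mu=\sum_nc_n(\mu_{\langle\rho_n\rangle}+\mu_{\langle\rho'_n\rangle})$ is finite. Then $\mu$ is smooth, so there is a nest $\{F_n\}$ such that each $1_{F_n}\mu$ has a bounded $1$-potential $U_1(1_{F_n}\mu)$ with respect to $\eta$ (\cite[Theorem 2.2.4]{FOT}). By the inequality of Stollmann and Voigt \cite{SV},
$$\int_{F_n}\tilde u^2d\mu\le\|U_1(1_{F_n}\mu)\|_\infty\|u\|_\rho^2,\qquad u\in D(\E^\rho).$$
Let $V_n$ be the intersection of $E_n$ with the fine interior of $F_n$. Then $\{V_n\}\in\Theta$. Taking $g=\rho_n$ and $g=\rho_n'$ in (\ref{prod}), we obtain
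\begin{equation}\label{mult}
\|\rho u\|_\rho+\|u/\rho\|_\rho\le C\|u\|_\rho,\qquad u\in D(\E^\rho)_{V_n,b}.
\end{equation}
Here and below $C$ depends on $n$ but not on $u$.

\emph{Step 4. Comparison of the norms.}
Let $u\in D(\E^\rho)_{V_n,b}$. Apply (\ref{beta}) with $v=u/\rho$. By (\ref{approx}), the sector condition for $\E^\rho$ and (\ref{mult}), we get $u\in D(\E)$ and
\begin{equation}\label{down}
\|u\|^2\le70K\|u\|_\rho\|u/\rho\|_\rho\le C\|u\|_\rho^2 .
\end{equation}
Together with Step 2, this gives $D(\E)_{V_n,b}=D(\E^\rho)_{V_n,b}$. Next use (\ref{up}), then (\ref{down}) for $\rho u$, and then (\ref{mult}):
$$\|u\|_\rho^2\le K\|u\|\,\|\rho u\|\le C\|u\|\,\|\rho u\|_\rho\le C\|u\|\,\|u\|_\rho .$$
So the two norms are equivalent on $D(\E)_{V_n,b}$.

By Lemma \ref{algebra}, the truncations $(-N)\vee u\wedge N$ of an element $u$ of $D(\E)_{V_n}$ or $D(\E^\rho)_{V_n}$ are bounded in the corresponding norm, and hence converge weakly to $u$. Thus the bounded functions are dense in each of these two Hilbert spaces. It follows that the spaces coincide and that all the estimates extend to them. Formula (\ref{formula}) follows from (\ref{beta}).

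(iii) Let $u$ belong to either local domain. Then $u$ has a quasi-continuous version. After shrinking the sets in the definition and truncating, we may assume that its local representatives $u_n$ are bounded. Apply (\ref{cut}) to $\{V_n\}$. By (ii) and Lemma \ref{algebra}, the functions $u_n\chi_n$ lie in $D(\E)_{V_n}=D(\E^\rho)_{V_n}$. They represent $u$ along an element of $\Theta$, so $u$ belongs to both local domains.\hfill$\Box$

\medskip
The condition of local control (\cite[Assumption 2.3]{MMS}, \cite[Condition 2.5]{MSW}) asks for $\{V_n\}\in\Theta$ and Dirichlet forms $\eta^{(n)}$ on $L^2(V_n;m)$ with domain $D(\E)_{V_n}$ such that $\eta^{(n)}_1(u,u)$ is comparable with $\E_1(u,u)$ on this domain.

\begin{cor}\label{cor}
Let $(\E,D(\E))$ be any quasi-regular semi-Dirichlet form.

(i) There is a quasi-regular symmetric Dirichlet form on $L^2(E;\rho m)$ with the same nests, exceptional sets, smooth measures and local domain as $\E$.

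(ii) The condition of local control holds.

(iii) Every $u\in D(\E^\rho)$, and in particular every $u\in\bigcup_nD(\E)_{V_n}$, has a unique decomposition (\ref{Fuk}) in the classical sense, the energy being $e(A)=\lim_{t\downarrow0}\frac1{2t}E_{\rho m}[A_t^2]$.
\end{cor}

\begin{proof}
For (i) take the symmetric part $\eta$ of $\E^\rho$. For (ii) let $\eta^{(n)}$ be the part of $\eta$ on $V_n$. It is a Dirichlet form on $L^2(V_n;m)$ because $1/n\le\rho\le n$ on $V_n$, and Theorem \ref{local}(ii) gives the comparison. Assertion (iii) is \cite[Theorem VI.2.5]{MR} applied to $\E^\rho$.
\end{proof}

\begin{rem}
Local control implies \cite[Assumption 2.3]{MSW}. Hence the standing hypotheses on the form can be deleted from the decomposition theorems and transformation formulas of \cite{MMS,MSW}, and from the construction of Nakao's integral and It\^o's formula in \cite{CMS}.
\end{rem}

\section{Examples}\label{s5}

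The first example shows that the usual co-potentials cannot serve as $\rho$. The second shows that the equality of domains in Theorem \ref{local} cannot be made global. The third is an application of Theorem \ref{Lp}.

\begin{exa}\label{ex1}
Let $\E(u,v)=\int_0^1u'v'dx$ on $H^1_0(0,1)$, and let $\hat h=\hat G_1\phi$ with $0<\phi\le1$. Then $\hat h''$ is bounded, $\hat h(0)=0$ and $\hat h'(0)>0$. Fix $\lambda\ge0$. On $C_0^\infty(0,1)$, the form of $e^{-\lambda t}T_t$ in $L^2(\hat h\,dx)$ is
$$Q(u,v)=\int_0^1(\lambda u-u'')v\hat h\,dx=\int_0^1(u'v'\hat h+u'v\hat h'+\lambda uv\hat h)\,dx .$$
In particular,
$$Q(u,u)=\int_0^1\Big(u'^2\hat h+u^2\big(\lambda\hat h-\tfrac12\hat h''\big)\Big)dx .$$
Take $U,V\in C_0^\infty(-2,-1)$ with $\int U'V\ne0$, and put $u_n(x)=U(n^{-1}\log x)$, $v_n(x)=V(n^{-1}\log x)$. Then $Q(u_n,u_n)$ and $Q(v_n,v_n)$ are $O(1/n)$, whereas $Q(u_n,v_n)\to\hat h'(0)\int U'V\ne0$. So the sector condition fails on $L^2(\hat h\,dx)$ for every $\lambda$ and every such $\phi$.
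\end{exa}

\begin{exa}\label{ex2}
Let $0<\alpha<1$, and let $(P_t)$ be the semigroup of the $\alpha$-stable subordinator on $\R$. Its symbol is $(-i\xi)^\alpha$, so its form on $L^2(\R;dx)$ is coercive with domain $H^{\alpha/2}(\R)$. The function $h(x)=\exp(e^{-x})$ is decreasing, whence $P_th\le h$. Therefore $T_tu=h^{-1}P_t(hu)$ is the semigroup of a regular semi-Dirichlet form on $L^2(\R;h^2dx)$ with
$$D(\E)=\{u\mid hu\in H^{\alpha/2}(\R)\}.$$

Let $f(x)=(1+x^2)^{-1}$ and $u=f/h\in D(\E)_b$. The function $\Psi(t)=te^{i\log|t|}$, with $\Psi(0)=0$, has Lipschitz constant $\sqrt2$. We have
$$F:=h\Psi(u)=f\exp(i\log f-ie^{-x}).$$
For large $n$, $x\in[-n-1,-n]$ and $z\in[e^{-n-2},e^{-n-1}]$, the phase of $F$ changes between $x$ and $x+z$ by an amount in $[1/10,2]$. Hence $|F(x+z)-F(x)|\ge cn^{-2}$, and
$$\iint\frac{|F(x+z)-F(x)|^2}{|z|^{1+\alpha}}\,dz\,dx\ge c'\sum_{n\ge n_0}n^{-4}e^{\alpha n}=\infty .$$
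Thus the real or the imaginary part of $\Psi(u)/\sqrt2$ is a normal contraction of $u$ which does not belong to $D(\E)$. Consequently $D(\E)$ is not the domain of a Dirichlet form for any equivalent reference measure. Also, Oshima's condition $(\E.5)$, as stated in \cite[Subsection 2.1]{MSW}, fails. Theorems \ref{main} and \ref{local} nevertheless apply.
\end{exa}

\begin{exa}
Let $d\ge3$, and let $b:\R^d\to\R^d$ satisfy
$$\int|b|^2f^2dx\le\delta\int|\nabla f|^2dx+c\int f^2dx,\qquad f\in C_0^\infty(\R^d),$$
for some $\delta<4$. If $\delta<1$, then $\Delta-b\cdot\nabla$ is associated with a lower bounded semi-Dirichlet form on $L^2(\R^d;dx)$. If $\delta>1$, its quadratic form on that space need not be bounded below, as $b(x)=\sqrt\delta\,\frac{d-2}2\,x/|x|^2$ shows.

Let $p>2/(2-\sqrt\delta)$. The semigroups with the truncated drifts $b1_{\{|b|\le n\}}$ converge strongly in $L^p(\R^d;dx)$ to a sub-Markovian semigroup $(T_t)$, and for some $\lambda\ge0$ the semigroup $e^{-\lambda t}T_t$ is holomorphic and contractive on a sector (see \cite{KoS,KiS}). By Theorem \ref{Lp} with $h=1$, for each $\alpha>\lambda$ there is a weight $\rho$ such that $e^{-\alpha t}T_t$ is the semigroup of a Dirichlet form on $L^2(\R^d;\rho\,dx)$. Thus these diffusions fall within the theory of Dirichlet forms in the whole range $\delta<4$, with no assumption on $\operatorname{div}b$.
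\end{exa}

\end{document}
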